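\documentclass[a4paper,12pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}{Definition}
\newtheorem{thrm}[dfn]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\Yo}{Y^{\circ}}
\newcommand{\XD}{X\backslash D}
\newcommand{\scal}{\mathbf{s}}
\newcommand{\lich}{\mathbb{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\grad}{\nabla^{1,0}}
\newcommand{\omod}{\omega_{\mathrm{mod}}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
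\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\head}[1]{\medskip\noindent\textit{#1. ---} }
\newcommand{\cqfd}{\hfill$\square$\medskip}

\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0mm}{\baselineskip}{0.5\baselineskip}{\scshape\large\centering}}
\makeatother

\title{\large EXTREMAL K\"AHLER METRICS OF POINCAR\'E TYPE NEAR THE DIVISOR:\\ A SHORT PROOF OF AUVRAY'S THEOREMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a simple normal crossing divisor in a compact K\"ahler manifold $X$. H.~Auvray showed that an extremal (resp.\ constant scalar curvature) metric of Poincar\'e type on $\XD$ gives rise to a metric of the same kind on each component of $D$, and that it converges to a product at a definite rate when $D$ is smooth. We give a short, self-contained proof of both statements. The splitting comes from the Bochner formula for the projection onto the cusp, and the rate from one compactness argument.
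\end{abstract}

\begin{center}\rule{3cm}{0.25pt}\end{center}

\section*{Introduction}

Following E.~Calabi \cite{cal}, a K\"ahler metric is called \textit{extremal} when the gradient of its scalar curvature is a real holomorphic vector field. A K\"ahler class need not contain such a metric, and in some unstable classes one finds instead complete extremal metrics with \textit{cusps} along a divisor \cite{sze1}. Their behaviour near the divisor was determined by H.~Auvray \cite{auv}, in two theorems which underlie later work on the subject, such as \cite{aas,sek}. The purpose of this article is to simplify the proof of these theorems.

Let $(X,\omega_X)$ be a compact K\"ahler manifold of dimension $m$, and let $D=\sum_{j=1}^N D_j$ be a simple normal crossing divisor, with smooth irreducible components $D_j$. Cover $X$ by finitely many coordinate polydiscs of radius $\frac12$, in each of which $D=\{z^1\cdots z^k=0\}$ for some $k\geq0$.

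\begin{dfn}[\cite{auv1,auv}]\label{df_PK}
A K\"ahler metric $\omega$ on $\XD$ is \emph{of Poincar\'e type} if, in each of these polydiscs, it is quasi-isometric to
\[
\sum_{j\leq k}\frac{i\,dz^j\wedge d\bar z^j}{|z^j|^2\log^2|z^j|}+\sum_{j>k}i\,dz^j\wedge d\bar z^j
\]
and all its derivatives are bounded for this model. It is \emph{of class $[\omega_X]$} if $\omega=\omega_X+dd^c\varphi$, where $|\varphi|\leq C\big(1+\sum_{j\leq k}\log(-\log|z^j|^2)\big)$ and all derivatives of $\varphi$ of positive order are bounded for the model.
\end{dfn}

The definition does not ask $\omega$ to converge in any sense along $D$. For extremal metrics, convergence is automatic:

\begin{thrm}[{\cite[Theorem 3]{auv}}]\label{thm_A}
Suppose that $D$ is smooth, and let $\omega$ be an extremal Poincar\'e type metric of class $[\omega_X]$ on $\XD$. For each $j$ there are constants $a_j,\delta>0$ and an extremal K\"ahler metric $\omega_j\in[\omega_X|_{D_j}]$ such that, in any holomorphic coordinates with $D_j=\{z^1=0\}$,
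\[
\omega=a_j\frac{i\,dz^1\wedge d\bar z^1}{|z^1|^2\log^2|z^1|}+p^*\omega_j+\cO\big(\big|\log|z^1|\big|^{-\delta}\big)\qquad\text{as }z^1\to0 .
\]
Here $p(z^1,\dots,z^m)=(z^2,\dots,z^m)$, and the error term is estimated with all its derivatives in the Poincar\'e model.
\end{thrm}

The second theorem allows crossings:

\begin{thrm}[{\cite[Theorem 4]{auv}}]\label{thm_B}
Suppose that $\XD$ carries an extremal (resp.\ constant scalar curvature) Poincar\'e type metric of class $[\omega_X]$. Then each $D_j\backslash\bigcup_{\ell\neq j}D_\ell$ carries an extremal (resp.\ constant scalar curvature) K\"ahler metric of class $[\omega_X|_{D_j}]$, which is of Poincar\'e type when $D_j$ meets another component.
\end{thrm}

In the K\"ahler--Einstein case, asymptotics of this kind go back to G.~Schumacher and D.~Wu \cite{sch,wu}. For extremal metrics, the only earlier proof we know is that of \cite{auv}. It first proves a splitting theorem on the full product of a punctured disc with the divisor, by means of a weighted identity for a fourth order equation and a limit argument at both ends. It then parametrises the metrics induced on the slices by a path of automorphisms, using Calabi's description of the space of extremal metrics. Finally it conjugates the Lichnerowicz operator by this path and applies weighted Fredholm theory \cite{lm}. This is carried out for constant scalar curvature, with an estimate from \cite{auv2} as input, and then adapted to extremal metrics.

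We bypass all three stages and treat extremal metrics from the start. Let $t=\log(-\log|z^1|^2)$ and $\cD=\dbar\grad$. Our main observation is that, on a product model of the end,
\[
\int\Big(e^{2t}|\cD e^{-t}|^2+2\big(|\partial t|^2-c\big)^2\Big)\,e^t\omega^m<\infty
\]
for an explicit constant $c$. This follows from the Bochner formula and integration by parts. A metric for which the integrand vanishes is a product, so every limit of $\omega$ at infinity is a product, and Theorem~\ref{thm_B} follows. For the rate in Theorem~\ref{thm_A}, we show by contradiction that the $t$-derivative of the potential is exponentially close to a finite dimensional space of exact solutions of the linearised equation. Apart from textbook K\"ahler identities and elliptic theory, no outside result is used. The auxiliary splitting theorems of \cite{auv} are neither needed nor reproved.

Several ingredients are borrowed. From \cite{auv} we keep the reduction to a circle-invariant potential, the limits of translates, the weight $e^t$, the linear equation of Lemma~\ref{lem_linear} and its special solutions, and the way linear growth is excluded in Lemma~\ref{lem_liouville}. Lemma~\ref{lem_bochner} combines the Chern--Lu formula \cite{che,lu} with adjunction. Integrating such an identity over the fibres is D.~Stern's level set method \cite{ste}, which Z.~Sha and J.~Wang have applied to holomorphic fibrations in order to prove systolic inequalities \cite{sha,sw}. Lemma~\ref{lem_volume} is a weighted form of the variational computations of \cite{mab,fm}. The decay argument follows the pattern set by Allard--Almgren and Simon for integrable Jacobi fields \cite{aa,sim}.

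\head{Organisation of the article}
Part~\ref{sec_model} takes place on the product model, where we prove the integral estimate above and the splitting of limits (Theorem~\ref{thm_split}). Part~\ref{sec_rate} gives the rate of convergence for a compact cross-section (Theorem~\ref{thm_rate}). In Part~\ref{sec_divisor} we transfer the problem from $\XD$ to the model and deduce Theorems~\ref{thm_A} and~\ref{thm_B}.

\section{Almost extremal metrics of Poincar\'e type: the model case}\label{sec_model}

\head{Conventions}
We normalise $dd^c=i\partial\dbar$. For $\omega=ig_{j\bar k}dz^j\wedge d\bar z^k$ we write $\Delta=\tr_\omega dd^c$, $\varrho=-dd^c\log\det g$, $\scal=\tr_\omega\varrho$ and $\grad f=g^{j\bar k}f_{\bar k}\partial_j$. Thus $Z=\grad f$ means $\iota_Z\omega=i\dbar f$, and $\cD f=\dbar\grad f$ vanishes exactly when $\grad f$ is holomorphic. Functions may be complex valued, but K\"ahler potentials are real. If $Z=\grad_\omega f$ is holomorphic, then $\iota_Zdd^cu=i\dbar(Z\cdot u)$, so that
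\begin{equation}\label{eq_pot}
Z=\grad_{\omega+dd^cu}(f+Z\cdot u).
\end{equation}
We also record the divergence formula
\begin{equation}\label{eq_div}
Z\cdot u+f\Delta u=g^{j\bar k}\nabla_{\bar k}(fu_j).
\end{equation}

\head{Set-up and splitting at infinity}
Let $Y$ be a compact connected K\"ahler manifold of dimension $n=m-1$, and $E\subset Y$ a simple normal crossing divisor, possibly empty. Fix a Poincar\'e type metric $\omega_Y$ on $\Yo=Y\backslash E$, and set $V=\int_{\Yo}\omega_Y^n$. Fix also $y_0\in\Yo$, and let $\dist$ be the distance to $y_0$. The metric $\omega_Y$ is complete, and $\dist$ has at most the growth allowed for potentials in Definition~\ref{df_PK}. In particular $1+\dist$ is integrable. Using cut-off functions of $\dist$, we may therefore integrate by parts on $\Yo$ whenever the tensors involved and their derivatives are bounded by $C(1+\dist)$. This will always be the case.

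On the punctured unit disc $\disc^*$, write $z=e^{-\tau}$ with $\tau=\frac12e^t+i\vartheta$. The Poincar\'e metric is
\[
\omega_P=-dd^ct=e^{-2t}\,i\,d\tau\wedge d\bar\tau=e^{-t}dt\wedge d\vartheta,\qquad \varrho(\omega_P)=-2\omega_P .
\]
A dot denotes $\partial_t$. For a function $u$ of $t$ alone, $dd^cu=(\ddot u-\dot u)\omega_P$.

We work on $M=\{t\geq A\}\times\Yo\subset\disc^*\times\Yo$, where $A\geq0$ is an integer, with reference metric $\omod=\omega_P+\omega_Y$. A tensor is $\cO(e^{-\delta t})$ if its norm, and that of each of its covariant derivatives for $\omod$, is at most a constant times $e^{-\delta t}$. For an \textit{invariant} function, that is, one independent of $\vartheta$, this amounts to bounding all the derivatives $\partial_t^\ell\nabla_Y^k$.

\begin{df}\label{df_almost}
Let $\Phi$ be a real invariant function on $M$ with $d\Phi=\cO(1)$, such that $\omega=\omega_Y+dd^c\Phi\geq C^{-1}\omod$. We call $\omega$ \emph{almost extremal} if there is a real function $\sigma=\cO(1)$ on $\Yo$ such that $K=\grad_{\omega_Y}\sigma$ is holomorphic and
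\begin{equation}\label{eq_main}
\scal(\omega)=\sigma+K\cdot\Phi+\cO(e^{-t}).
\end{equation}
\end{df}

We fix such a metric in Parts~\ref{sec_model} and~\ref{sec_rate}, and define
\begin{equation}\label{eq_c}
c=\frac1{2V}\int_{\Yo}\big(\scal(\omega_Y)-\sigma\big)\,\omega_Y^n .
\end{equation}

\begin{thm}\label{thm_split}
One has $c>0$; set $a=1/c$. Every sequence $t_k\to\infty$ has a subsequence along which
\[
\Phi(t+t_k,y)-\Phi(t_k,y_0)\longrightarrow-at+\psi(y)\qquad\text{in }C^\infty_{\rm loc}(\R\times\Yo),
\]
for some $\psi$ with $d\psi=\cO(1)$. The metric $\omega_Y^\psi=\omega_Y+dd^c\psi$ is of Poincar\'e type and satisfies $\grad\scal(\omega_Y^\psi)=K$. In particular it is extremal, and its scalar curvature is constant if $K=0$.
\end{thm}

The proof occupies the remainder of this part.

\head{A Bochner formula}
Let $\omega_t$ be the restriction of $\omega$ to a slice $\{z\}\times\Yo$, let $\Delta_t$ be its Laplacian, and set
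\[
h=|\partial t|^2_\omega=\tr_\omega\omega_P .
\]
The function $h$ is the energy density of the projection $M\to\disc^*$, and $\log h=\cO(1)$.

\begin{lem}\label{lem_bochner}
One has
\[
\Delta h=e^{2t}|\cD e^{-t}|^2+2h^2+h\big(\scal(\omega)-\scal(\omega_t)-\Delta_t\log h\big).
\]
\end{lem}

\noindent\textit{Proof. ---}
Put $x=e^t=\tau+\bar\tau$ and $H=|d\tau|^2=x^2h$, and let $\nu$ be a unit $(1,0)$-vector normal to the slices. Since $d\tau$ is a holomorphic $1$-form, Bochner's formula gives
\[
\Delta H=|\nabla d\tau|^2+H\Ric(\nu,\bar\nu).
\]
Moreover $\langle\partial H,\partial x\rangle=\langle\nabla d\tau,d\tau\otimes d\tau\rangle$, and $\Delta x^{-2}=6x^{-4}H$ because $x$ is pluriharmonic. Hence
\begin{align*}
\Delta h&=x^{-2}\Delta H-4x^{-3}\Re\langle\nabla d\tau,d\tau\otimes d\tau\rangle+6x^{-4}H^2\\
&=x^{-2}\big|\nabla d\tau-2x^{-1}d\tau\otimes d\tau\big|^2+2h^2+h\Ric(\nu,\bar\nu).
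\end{align*}
The $(2,0)$-part of the Hessian of $1/x$ is $-x^{-2}(\nabla d\tau-2x^{-1}d\tau\otimes d\tau)$. So the first term on the last line equals $e^{2t}|\cD e^{-t}|^2$.

In product coordinates, Cramer's rule gives $H=g^{\tau\bar\tau}=\det g_t/\det g$. The restriction of $\varrho(\omega)$ to a slice is thus $\varrho(\omega_t)+dd^c_Y\log h$. Taking traces,
\[
\scal(\omega)=\scal(\omega_t)+\Delta_t\log h+\Ric(\nu,\bar\nu),
\]
and the lemma follows.\cqfd

\head{Three weighted integrals}
For large $T$, choose a function $\chi(t)$ with values in $[0,1]$, equal to $1$ on $[A+2,T]$, supported in $[A+1,T+1]$, and with derivatives bounded independently of $T$. Set
\[
\eta=e^t\chi,\qquad d\mu=\frac{\omega^m}{2\pi mV}.
\]
We write $I\simeq I'$ when $I-I'$ stays bounded as $T\to\infty$. We shall compute the integrals of $h$, $h^2$ and $1$ against $\eta\,d\mu$.

The form $dd^c\eta=(\ddot\chi+\dot\chi)\,dt\wedge d\vartheta$ is supported over two intervals of length~$1$. Therefore
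\begin{equation}\label{eq_bdry}
\int_Mdd^c\eta\wedge\Theta\simeq0\qquad\text{for every $(n,n)$-form $\Theta$ with }|\Theta|\leq C(1+\dist).
\end{equation}
Next, $h\,\omega^m=m\,\omega_P\wedge\omega^n$. So, for any bounded invariant function $u$,
\begin{equation}\label{eq_coarea}
\int_M\eta\,h\,u\,d\mu=\frac1V\int_\R\chi(t)\Big(\int_{\Yo}u\,\omega_t^n\Big)dt .
\end{equation}
By Stokes' theorem $\int_{\Yo}\omega_t^n=V$, and taking $u=1$ gives
\begin{equation}\label{eq_first}
\int_M\eta\,h\,d\mu\simeq T .
\end{equation}

\begin{lem}\label{lem_energy}
One has $\displaystyle\int_M\eta\,\big(e^{2t}|\cD e^{-t}|^2+2h^2\big)\,d\mu\simeq2cT$.
\end{lem}

\noindent\textit{Proof. ---}
Fix $t$, and join $\omega_Y$ to $\omega_t$ by the segment $\omega_Y+r\,dd^c_Y\Phi(t,\cdot)$, $0\leq r\leq1$. The total scalar curvature is constant along it, by Stokes' theorem. So is the integral of $\sigma+rK\cdot\Phi$, since by \eqref{eq_pot} and \eqref{eq_div} its $r$-derivative is the integral of a divergence. From \eqref{eq_main} and \eqref{eq_c} we get
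\[
\int_{\Yo}\big(\scal(\omega)-\scal(\omega_t)-\Delta_t\log h\big)\,\omega_t^n=-2cV+\cO(e^{-t}).
\]
Now integrate Lemma~\ref{lem_bochner} against $\eta\,d\mu$. By \eqref{eq_coarea}, the last term contributes $-2cT$ up to a bounded error. The left-hand side contributes a bounded amount, because $\int\eta\,\Delta h\,\omega^m=m\int dd^c\eta\wedge h\,\omega^n\simeq0$ by \eqref{eq_bdry}.\cqfd

\begin{lem}\label{lem_volume}
One has $\displaystyle c\int_M\eta\,d\mu\simeq T$.
\end{lem}

\noindent\textit{Proof. ---}
We deform $\omega$ to a product. Let $\beta=dd^c[\Phi(t,y_0)]=b(t)\,\omega_P$. This is the restriction of $\omega$ to the curve $\{y=y_0\}$, so $\log b=\cO(1)$. Let $u=\Phi-\Phi(\cdot,y_0)$, so that $du=\cO(1)$ and $|u|\leq C\dist$. For $0\leq r\leq1$, define
\[
\Omega_r=\beta+\omega_Y+r\,dd^cu,\qquad\theta_r=\sigma+2c+rK\cdot u,\qquad
J(r)=\int_M\eta\,\big(\scal(\Omega_r)-\theta_r\big)\,\Omega_r^m .
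\]
The metrics $\Omega_r$ interpolate linearly between $\beta+\omega_Y$ and $\omega$. They are therefore quasi-isometric to $\omod$ and $\cO(1)$, uniformly in $r$. By \eqref{eq_pot}, $\grad_{\Omega_r}\theta_r=K$. Since $K\cdot u=K\cdot\Phi$, equation \eqref{eq_main} shows that $\Im\theta_r=\cO(e^{-t})$.

At $r=1$, equation \eqref{eq_main} and the finiteness of the volume of $M$ give
\[
J(1)\simeq-2c\int_M\eta\,\omega^m=-4\pi mV\,c\int_M\eta\,d\mu .
\]
At $r=0$ the metric is a product, and $\scal(\omega_Y)-\sigma-2c$ has mean zero on $\Yo$. Hence
\[
J(0)=mV\int_{\disc^*}\eta\,\varrho(\beta)=mV\int_{\disc^*}\big(-2\eta\,\omega_P-\log b\;dd^c\eta\big)\simeq-4\pi mV\,T .
\]
It remains to bound $J'(r)$ independently of $r$ and $T$. In the following two formulas, $g$, $\Delta$ and $\varrho$ are those of $\Omega_r$. Using $\scal(\Omega_r)\,\Omega_r^m=m\varrho\wedge\Omega_r^n$ and $\partial_r\varrho=-dd^c\Delta u$, and integrating by parts, we find
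\[
\frac d{dr}\int_M\eta\,\scal(\Omega_r)\,\Omega_r^m=m\int_Mdd^c\eta\wedge\big(n\,u\,\varrho\wedge\Omega_r^{n-1}-\Delta u\;\Omega_r^n\big).
\]
This is bounded, by \eqref{eq_bdry}. Using \eqref{eq_div} and integrating by parts twice, we find
\begin{align*}
\frac d{dr}\int_M\eta\,\theta_r\,\Omega_r^m&=\int_M\eta\,(K\cdot u+\theta_r\Delta u)\,\Omega_r^m\\
&=m\int_Mdd^c\eta\wedge u\,\theta_r\,\Omega_r^n+\int_Mu\,g^{j\bar k}(\theta_r)_j\,\eta_{\bar k}\;\Omega_r^m .
\end{align*}
The first term is again bounded by \eqref{eq_bdry}. In the second, write $\theta_r=\overline{\theta_r}+2i\Im\theta_r$. As $K$ is tangent to $\Yo$, we have $g^{j\bar k}(\overline{\theta_r})_j\eta_{\bar k}=\overline{K\cdot\eta}=0$. Since $|d\Im\theta_r|\leq Ce^{-t}$ and $|d\eta|\leq Ce^t$, what is left is at most $C\int_M\dist\,\omod^m<\infty$.\cqfd

\head{End of proof of Theorem~\ref{thm_split}}
Set $F=e^{2t}|\cD e^{-t}|^2+2(h-c)^2\geq0$. Expanding the square and using Lemma~\ref{lem_energy}, \eqref{eq_first} and Lemma~\ref{lem_volume}, we obtain
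\[
\int_M\eta\,F\,d\mu\simeq2cT-4cT+2cT=0 .
\]
The measure $e^td\mu$ is comparable to $dt\,d\vartheta\,\omega_Y^n$. Letting $T\to\infty$ thus gives
\begin{equation}\label{eq_finite}
\int_A^\infty dt\int_{\Yo}F\,\omega_Y^n<\infty .
\end{equation}

The dilations $\tau\mapsto e^\lambda\tau$, $\lambda\in\R$, are local biholomorphisms which preserve $\omega_P$ and send $t$ to $t+\lambda$. So translating $\Phi$ in $t$ merely translates the functions $\scal(\omega)$, $h$ and $F$. Given $t_k\to\infty$, the Arzel\`a--Ascoli theorem provides a subsequence along which $\Phi(\cdot+t_k,\cdot)-\Phi(t_k,y_0)$ converges in $C^\infty_{\rm loc}(\R\times\Yo)$. The limit $\Phi_\infty$ satisfies $d\Phi_\infty=\cO(1)$, and $\omega_\infty=\omega_Y+dd^c\Phi_\infty$ is a K\"ahler metric on $\disc^*\times\Yo$ quasi-isometric to $\omod$. By \eqref{eq_finite}, the function $F$ of $\omega_\infty$ vanishes identically. In other words, for $\omega_\infty$,
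\[
h\equiv c\qquad\text{and}\qquad W=\grad e^{-t}\ \text{is holomorphic}.
\]
In particular $c>0$.

Fix $y\in\Yo$. The $T^{1,0}_y\Yo$-component of $W$ is a rotation-invariant holomorphic function on $\disc^*$, so it is constant. Its norm is at most $Ce^{-t}$, so it is zero. Thus $W$ is a multiple of $\partial_\tau$. On the other hand, $W$ is nowhere zero and is orthogonal to the slices, being the gradient of a function of $t$. The two factors are therefore orthogonal for $\omega_\infty$, which means that
\[
0=\partial_\tau\dbar_Y\Phi_\infty=e^{-t}\,\dbar_Y\dot\Phi_\infty .
\]
So the real function $\dot\Phi_\infty$ depends on $t$ only, and $h\equiv c$ reads $\ddot\Phi_\infty-\dot\Phi_\infty=a$. As $\dot\Phi_\infty$ is bounded, $\dot\Phi_\infty\equiv-a$.

We have shown that $\Phi_\infty=-at+\psi(y)$ and $\omega_\infty=a\omega_P+\omega_Y^\psi$. The bounds on $\omega_\infty$ say that $\omega_Y^\psi$ is of Poincar\'e type. In the limit, \eqref{eq_main} becomes $\scal(\omega_Y^\psi)-2c=\sigma+K\cdot\psi$, and \eqref{eq_pot} gives $\grad\scal(\omega_Y^\psi)=K$.\cqfd

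\section{The rate of convergence for a compact cross-section}\label{sec_rate}

In this part $E=\varnothing$, so that $\Yo=Y$ is compact.

\begin{thm}\label{thm_rate}
There exist $\delta\in(0,1]$ and $\psi\in C^\infty(Y)$ such that $\Phi=-at+\psi+\cO(e^{-\delta t})$.
\end{thm}

Set $v=\dot\Phi+a$. By Theorem~\ref{thm_split}, $v\to0$ uniformly on $Y$ as $t\to\infty$. We have to show that it does so exponentially.

\subsection{A linear equation and its special solutions}

The Lichnerowicz operator of a K\"ahler metric is
\begin{equation}\label{eq_lich}
\lich u=\cD^*\cD u=\Delta^2u+\langle\varrho,dd^cu\rangle+g^{j\bar k}\scal_j\,u_{\bar k},
\end{equation}
and the variation of $\scal$ in the direction $dd^cu$ is $-\Delta^2u-\langle\varrho,dd^cu\rangle$; see \cite[\S4.1]{sze}. We let $\lich$ act on complex valued functions. On a compact manifold it is self-adjoint, with kernel $\ker\cD$.

\begin{lem}\label{lem_linear}
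For the metric $\omega$, one has $\lich v=\cO(e^{-t})$.
\end{lem}

\noindent\textit{Proof. ---}
Translating $\Phi$ in $t$ translates $\scal=\scal(\omega)$. Hence $\dot\scal=-\lich v+g^{j\bar k}\scal_jv_{\bar k}$. By \eqref{eq_main} and \eqref{eq_pot}, $\grad\scal=K+\cO(e^{-t})$, and $\dot\scal=K\cdot v+\cO(e^{-t})$. The term $g^{j\bar k}\scal_jv_{\bar k}$ is the complex conjugate of $(\grad\scal)\cdot v=\dot\scal+\cO(e^{-t})$. Since $\dot\scal$ is real, the lemma follows.\cqfd

Let $\cH\subset C^\infty(Y,\C)$ be the kernel of $\cD$ for $\omega_Y$. It is finite dimensional, and we give it any norm. For $f\in\cH$, set
\[
Z_f=\grad_{\omega_Y}f,\qquad\hat f=f+Z_f\cdot\Phi\quad\text{on }M .
\]
By \eqref{eq_pot}, $\grad_\omega\hat f=Z_f$ is holomorphic, and so $\lich\hat f=0$ exactly.

Also by \eqref{eq_pot}, for every K\"ahler potential $\psi$ on $Y$ the map $f\mapsto f+Z_f\cdot\psi$ is an isomorphism from $\cH$ to the kernel of $\cD$ for $\omega_Y^\psi$. The functions $\Phi(t,\cdot)-\Phi(t,y_0)$ stay in a $C^\infty$-compact set of K\"ahler potentials. Consequently
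\begin{equation}\label{eq_norm}
C^{-1}\|f\|\leq\sup_Y|\hat f(t,\cdot)|\leq C\|f\|\qquad\text{for all }t\geq A\text{ and }f\in\cH .
\end{equation}

\subsection{A Liouville property on products}

\begin{lem}\label{lem_liouville}
Endow $\disc^*\times Y$ with $a\omega_P+\omega'$, where $\omega'$ is any K\"ahler metric on $Y$. Let $u$ be an invariant function with $\lich u=0$ and $|u|\leq C(1+|t|)$. Then $u$ is independent of $t$, and lies in the kernel of $\cD$ for $\omega'$.
\end{lem}

\noindent\textit{Proof. ---}
Let $\Delta'$ and $\lich'$ be the operators of $\omega'$, and let $P=\partial_t^2-\partial_t$. By \eqref{eq_lich}, on invariant functions,
\[
\lich=\lich'+2a^{-1}P\Delta'+a^{-2}(P^2-2P).
\]
The Fourier transform in $t$ replaces $P$ by $-\xi^2-i\xi$. This gives elliptic operators $\lich(\xi)$ on $Y$ with $\lich(\xi)^*=\lich(-\xi)$ and
\[
\Im\langle\lich(\xi)f,f\rangle_{L^2}=2\xi\Big(a^{-1}\|\dbar f\|_{L^2}^2+a^{-2}(1+\xi^2)\|f\|_{L^2}^2\Big).
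\]
For real $\xi\neq0$, both $\lich(\xi)$ and its adjoint are thus injective. So $\lich(\xi)$ is invertible, and its inverse depends smoothly on $\xi$. It follows that the Fourier transform of the tempered distribution $u$ is supported in $\{\xi=0\}$. Hence $u$ is a polynomial in $t$, and the growth condition gives $u=u_0+tu_1$ with $u_0,u_1\in C^\infty(Y,\C)$.

The equation $\lich u=0$ now reads
\[
\lich'u_1=0,\qquad\lich'u_0-2a^{-1}\Delta'u_1+2a^{-2}u_1=0 .
\]
Pairing the second equation with $u_1$ and using the first, we get $a\|\dbar u_1\|_{L^2}^2+\|u_1\|_{L^2}^2=0$. Therefore $u_1=0$ and $\lich'u_0=0$.\cqfd

\subsection{Proof of Theorem~\ref{thm_rate}}

For each integer $j\geq A$, let
\[
\varepsilon_j=\min_{f\in\cH}\ \sup_{[j,j+1]\times Y}|v-\hat f|,
\]
and let $f_j$ attain the minimum. The sequence $(\varepsilon_j)$ is bounded, since $v$ is. Applying \eqref{eq_norm} on the slice $t=j+1$ gives
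\begin{equation}\label{eq_step}
\|f_{j+1}-f_j\|\leq C(\varepsilon_j+\varepsilon_{j+1}).
\end{equation}

\begin{lem}\label{lem_decay}
There exist $C$ and $\delta\in(0,1]$ such that $\varepsilon_j\leq Ce^{-\delta j}$ for all $j$.
\end{lem}

\noindent\textit{Proof. ---}
Suppose not. Then for each integer $k\geq1$ there is an $\ell$ with $\varepsilon_\ell>ke^{-\ell/k}$. Let $j_k$ maximise $j\mapsto e^{-|j-\ell|/k}\varepsilon_j$. By the triangle inequality,
\begin{equation}\label{eq_pick}
\varepsilon_{j_k}>ke^{-j_k/k},\qquad\qquad\varepsilon_{j_k+q}\leq e^{|q|/k}\varepsilon_{j_k}\quad\text{whenever }j_k+q\geq A .
\end{equation}
The first inequality forces $j_k\to\infty$ and $e^{-j_k}/\varepsilon_{j_k}\to0$. After passing to a subsequence, Theorem~\ref{thm_split} shows that $\Phi(\cdot+j_k,\cdot)-\Phi(j_k,y_0)$ converges to some $-at+\psi$. Define
\[
u_k(t,y)=\varepsilon_{j_k}^{-1}\big(v-\hat f_{j_k}\big)(t+j_k,y).
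\]
By \eqref{eq_norm}, \eqref{eq_step} and \eqref{eq_pick},
\[
|u_k|\leq C(1+|t|)\,e^{|t|/k}.
\]
By Lemma~\ref{lem_linear} and $\lich\hat f_{j_k}=0$, the Lichnerowicz operator of the translated metric sends $u_k$ to a function which tends to $0$ in $C^\infty_{\rm loc}$. The translated metrics converge to $a\omega_P+\omega_Y^\psi$. By interior elliptic estimates, a subsequence of $(u_k)$ therefore converges in $C^\infty_{\rm loc}(\R\times Y)$, and its limit satisfies the hypotheses of Lemma~\ref{lem_liouville} with $\omega'=\omega_Y^\psi$.

This limit is then $f+Z_f\cdot\psi$ for some $f\in\cH$, which is also the limit of $\hat f(\cdot+j_k,\cdot)$. For large $k$ in the subsequence we thus have
\[
\sup_{[j_k,j_k+1]\times Y}\big|v-\hat f_{j_k}-\varepsilon_{j_k}\hat f\big|\leq\tfrac12\varepsilon_{j_k},
\]
contrary to the definition of $\varepsilon_{j_k}>0$.\cqfd

By Lemma~\ref{lem_decay} and \eqref{eq_step}, the $f_j$ converge to some $f_\infty\in\cH$, with $\|f_j-f_\infty\|\leq Ce^{-\delta j}$. Hence $|v-\hat f_\infty|\leq Ce^{-\delta t}$. Since $v\to0$, the lower bound in \eqref{eq_norm} gives $f_\infty=0$, and so $|v|\leq Ce^{-\delta t}$.

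The translated metrics satisfy uniform bounds, so Lemma~\ref{lem_linear} and interior estimates improve this to $v=\cO(e^{-\delta t})$. Integrating in $t$ proves Theorem~\ref{thm_rate}.\cqfd

\section{Extremal metrics on the complement of a divisor}\label{sec_divisor}

Let $\omega_\varphi=\omega_X+dd^c\varphi$ be an extremal Poincar\'e type metric of class $[\omega_X]$ on $\XD$. Fix $j$, and set $Y=D_j$ and $E=Y\cap\bigcup_{\ell\neq j}D_\ell$.

\subsection{Reduction to the model}

Call a chart $(z,w^1,\dots,w^n)$ of $X$ \textit{adapted} if $Y=\{z=0\}$ and $D=\{zw^1\cdots w^k=0\}$ in it. Such a chart defines a holomorphic embedding $\Psi$ of an open subset of $\disc\times Y$ into $X$, which sends $(z,y)$ to the point with coordinates $(z,w(y))$. Estimates in a chart are meant on its relatively compact subsets, for large $t$, and with respect to the local Poincar\'e model.

\begin{prop}\label{prop_reduction}
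There exist a Poincar\'e type metric $\omega_Y$ of class $[\omega_X|_Y]$ on $\Yo$ and, for $A$ large, an almost extremal metric $\omega=\omega_Y+dd^c\Phi$ on $M$, such that in every adapted chart
\[
\Psi^*\omega_\varphi=\omega+\cO(e^{-t}).
\]
If $\scal(\omega_\varphi)$ is constant, then $K=0$ and $\sigma$ equals this constant.
\end{prop}

The local estimates we need are the following.

\begin{lem}\label{lem_chart}
In an adapted chart:
\begin{enumerate}
\item A function which is smooth across $D$ and vanishes on $\{z=0\}$ is $\cO(e^{-t})$.
\item Let $u$ be a function off $D$ with $du=\cO(1)$. Let $b_0,\dots,b_n$ be bounded holomorphic functions, and set
\[
G(z,w)=\big(ze^{b_0},\ w^1e^{zb_1},\dots,w^ke^{zb_k},\ w^{k+1}+zb_{k+1},\dots,w^n+zb_n\big).
\]
Then $u\circ G-u=\cO(e^{-t})$, with constants depending on $G$ only through $\sup|b_q|$.
\end{enumerate}
\end{lem}

\noindent\textit{Proof. ---}
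Around a point $(z_0,w_0)\notin D$ we use the usual quasi-coordinates (compare \cite{kob}):
\[
z=z_0\,e^{\zeta^0\log|z_0|},\qquad w^q=w_0^q\,e^{\zeta^q\log|w^q_0|}\quad(q\leq k),\qquad w^q=w_0^q+\zeta^q\quad(q>k).
\]
Here $\zeta$ ranges over a small fixed ball. On this ball the model metric pulls back to a metric independent of $(z_0,w_0)$. So $\cO$-estimates are the same as uniform estimates on all $\zeta$-derivatives.

The functions $z$ and $w^q$ are bounded and holomorphic in $\zeta$, and $|z|\leq|z_0|^{1/2}$. Cauchy's estimates show that functions smooth across $D$ are $\cO(1)$ and that $z=\cO(e^{-t})$. Point 1 follows, on writing the function as $zu_1+\bar zu_2$ with $u_1,u_2$ smooth.

In the coordinates $\zeta$ we have $G(\zeta)=\zeta+\gamma(\zeta)$, where $\gamma$ is holomorphic and $|\gamma|\leq C/\big|\log|z_0|\big|$. The derivatives of $\gamma$ obey the same bound on a smaller ball. Point 2 now follows from $u\circ G-u=\int_0^1du_{\zeta+r\gamma}(\gamma)\,dr$.\cqfd

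\head{Proof of Proposition~\ref{prop_reduction}}
We construct in turn the potential, the vector field, and the pair $(\omega_Y,\sigma)$.

\smallskip\noindent\textit{Step 1: an invariant potential.}
Cover $Y$ by finitely many adapted charts $\Psi_\alpha$, and take a subordinate partition of unity $(\chi_\alpha)$ on $Y$. Let $\Phi_\alpha$ be the average of $\Psi_\alpha^*\varphi$ over the rotations of $z$, and set $\Phi'=\sum_\alpha\chi_\alpha\Phi_\alpha$.

Rotations are maps $G$ as in Lemma~\ref{lem_chart}, with $b_0\in i[0,2\pi]$. Locally, so is $\Psi^{-1}\circ\Psi_\alpha$ for any adapted chart $\Psi$, because it is the identity on $\{z=0\}$ and preserves each local branch of the divisor. Hence $\Phi_\alpha=\Psi_\alpha^*\varphi+\cO(e^{-t})=\Psi^*\varphi+\cO(e^{-t})$ on overlaps, and therefore $\Phi'=\Psi^*\varphi+\cO(e^{-t})$. In particular $d\Phi'=\cO(1)$.

If $\phi$ is a local potential of $\Psi^*\omega_X$, point 1 of the lemma applies to $\phi(z,w)-\phi(0,w)$. It gives $\Psi^*\omega_X=\omega_X|_Y+\cO(e^{-t})$. Altogether,
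\begin{equation}\label{eq_close}
\omega:=\omega_X|_Y+dd^c\Phi'=\Psi^*\omega_\varphi+\cO(e^{-t}).
\end{equation}
For $A$ large, $\omega$ is thus a K\"ahler metric on $M$, quasi-isometric to the model.

\smallskip\noindent\textit{Step 2: the vector field.}
The field $\grad\scal(\omega_\varphi)$ is holomorphic on $\XD$ and bounded for $\omega_\varphi$. In an adapted chart its coefficients are therefore bounded. Moreover those of $\partial_z$ and of $\partial_{w^q}$, $q\leq k$, tend to zero with $z$ and $w^q$ respectively. By Riemann's extension theorem,
\[
\grad\scal(\omega_\varphi)=b_0\,z\partial_z+\sum_{q\leq k}b_q\,w^q\partial_{w^q}+\sum_{q>k}b_q\,\partial_{w^q},
\]
with $b_0,\dots,b_n$ holomorphic across $D$. So this field restricts to a holomorphic vector field $K$ on $Y$, which is zero if $\scal(\omega_\varphi)$ is constant. We have $z\partial_z=-\partial_\tau=\cO(e^{-t})$, and $b_q(z,w)-b_q(0,w)=\cO(e^{-t})$ by Lemma~\ref{lem_chart}. Together with \eqref{eq_close}, this gives
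\begin{equation}\label{eq_K}
\iota_K\omega=i\dbar\,\scal(\omega)+\cO(e^{-t})\qquad\text{on }M .
\end{equation}

\smallskip\noindent\textit{Step 3: the equation.}
Choose $t_\ell\to\infty$ such that
\[
\Phi'(t_\ell,\cdot)-\Phi'(t_\ell,y_0)\to\psi_0\qquad\text{and}\qquad\scal(\omega)(t_\ell,\cdot)\to\sigma\qquad\text{in }C^\infty_{\rm loc}(\Yo).
\]
The function $\sigma$ is real and $\cO(1)$, and it equals $\scal(\omega_\varphi)$ when the latter is constant. Also $d\psi_0=\cO(1)$, so $|\psi_0|\leq C\dist$. Hence $\omega_Y=\omega_X|_Y+dd^c\psi_0$, the limit of the metrics $\omega_{t_\ell}$, is of Poincar\'e type and of class $[\omega_X|_Y]$. Restricting \eqref{eq_K} to the slices and passing to the limit gives $K=\grad_{\omega_Y}\sigma$.

Set $\Phi=\Phi'-\psi_0$, so that $\omega=\omega_Y+dd^c\Phi$, and let $R=\scal(\omega)-\sigma-K\cdot\Phi$. By \eqref{eq_pot} and \eqref{eq_K}, $\dbar R=\cO(e^{-t})$. As $R$ is invariant and $e^t\partial_{\bar\tau}=\cO(1)$, we get $\dot R=e^t\partial_{\bar\tau}R=\cO(e^{-t})$. Finally $R(t_\ell,\cdot)\to0$ pointwise, so $R=-\int_t^\infty\dot R=\cO(e^{-t})$. This is \eqref{eq_main}.\cqfd

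\subsection{Proofs of the two theorems}

\head{Proof of Theorem~\ref{thm_B}}
Apply Theorem~\ref{thm_split} to the metric given by Proposition~\ref{prop_reduction}. The resulting metric $\omega_Y^\psi$ on $\Yo=D_j\backslash\bigcup_{\ell\neq j}D_\ell$ is extremal and of Poincar\'e type. It is of class $[\omega_X|_{D_j}]$, because $d\psi=\cO(1)$ and hence $|\psi|\leq C(1+\dist)$. If $\scal(\omega_\varphi)$ is constant, then $K=0$ and $\scal(\omega_Y^\psi)$ is constant.\cqfd

\head{Proof of Theorem~\ref{thm_A}}
Now $E=\varnothing$. Proposition~\ref{prop_reduction} and Theorem~\ref{thm_rate} give, in every adapted chart,
\[
\Psi^*\omega_\varphi=a\,\omega_P+\omega_Y^\psi+\cO(e^{-\delta t}),
\]
and $\omega_Y^\psi$ is extremal by Theorem~\ref{thm_split}. Since $e^t=2\big|\log|z|\big|$ and $\omega_P=\frac{i\,dz\wedge d\bar z}{4|z|^2\log^2|z|}$, this is the statement, with $a_j=a/4$ and $\omega_j=\omega_Y^\psi$.\cqfd

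\begin{rmk}
If $\omega_\varphi$ has constant scalar curvature $\overline\scal$, then \eqref{eq_c} reads $2/a=\overline\scal_{D_j}-\overline\scal$, where $\overline\scal_{D_j}$ is the mean scalar curvature of $\omega_Y$. The inequality $c>0$ of Theorem~\ref{thm_split} therefore also recovers the constraint $\overline\scal_{D_j}>\overline\scal$ of \cite{auv2}.
\end{rmk}

\end{document}
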